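# Polynomial jump-diffusions with affine jump sizes on polytopes: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuchiero, Larsson and Svaluto-Ferro classified polynomial jump-diffusions with affine jump sizes on $[0,1]$ into Types 0–4, leaving open whether Type 4 exists. On the simplex they needed an additional assumption that excludes this type. We show that Type 4 exists, remove the additional assumption, and extend the classification to every convex polytope. Type 4 jumps must be parallel to all facets but two. They exist with a prescribed intensity if and only if an associated Dirichlet eigenvalue on $S^{r-1}$ is smaller than $2r$, where $r$ is the rank of the denominator of the intensity. We also parametrize their jump measures and determine their minimal Blumenthal–Getoor index.

## 1. Setting and known results

Let $E$ be a compact convex polytope of dimension $n\ge1$. Place it in an affine hyperplane of $V=\mathbb R^{n+1}$ that misses the origin, and let $V_0$ be the parallel linear hyperplane. A polynomial of degree at most $k$ on $E$ is then the restriction of a unique *form* (homogeneous polynomial) of degree $k$ on $V$.

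The facets of $E$ are $F_j=E\cap\ker\ell_j$, where the linear forms $\ell_j$ are nonnegative on $E$. The facet $F_j$ spans $\ker \ell_j$. For the unit simplex $\Delta^d\subset\mathbb R^d$ we take $\ell_j(x)=x_j$.

A linear operator $\mathcal G$ on the polynomials on $E$ is *polynomial* if it does not increase degrees. We call it a *generator* if its martingale problem is also well posed. We use the following facts from [CLS, Theorems 2.3 and 2.8, Lemma 2.9], applied in the affine hull of $E$. They hold for any compact state space.

A polynomial operator is a generator if and only if $\mathcal G1=0$ and it satisfies the positive maximum principle. In that case
$$
\mathcal Gf(x)=\tfrac12\operatorname{Tr}\big(a(x)\nabla^2f(x)\big)+b(x)^\top\nabla f(x)+\int\big(f(x+\xi)-f(x)-\xi^\top\nabla f(x)\big)\,\nu(x,d\xi).\tag{1}
$$
Here $a(x)$ is positive semidefinite with range in $V_0$, and $b(x)\in V_0$. The measure $\nu(x,\cdot)$ is carried by $(E-x)\setminus\{0\}$. The functions $a$, $b$ and $\int|\xi|^2\nu(\cdot,d\xi)$ are bounded. An operator of the form (1) is polynomial if and only if, entrywise,
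$$
b\in\mathrm{Pol}_1,\qquad a+\int\xi\xi^\top\nu(\cdot,d\xi)\in\mathrm{Pol}_2,\qquad \int\xi^{\otimes k}\nu(\cdot,d\xi)\in\mathrm{Pol}_k\quad(k\ge3).\tag{2}
$$

The kernel $\nu$ has *affine jump sizes* if
$$
\nu(x,A)=\lambda(x)\int 1_{A\setminus\{0\}}(Mx)\,\mu(dM),\tag{3}
$$
where $\lambda\ge0$ is measurable and $\mu$ is a measure on linear maps $M:V\to V$ with $\int(|M|^2\wedge1)\,d\mu<\infty$.

The best previous classification results are the following.

* **No jumps.** Filipović and Larsson [FL16] classified polynomial diffusions on $\Delta^d$ (Type 0).
* **The interval** [CLS, Theorem 4.3]. Every generator on $[0,1]$ with affine jump sizes is of one of Types 0–4. Type 4 has jump size $y_2(1-x)-y_1x$ and intensity proportional to $x(1-x)/|x-\alpha|^2$, where $\alpha\notin\mathbb R$ and $|2\alpha-1|<1$. It requires a square-integrable measure $\mu$ on $[0,1]^2$ with $\int y_1\,d\mu=\int y_2\,d\mu=\infty$ and
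$$
\int\big((1-\alpha)y_2-\alpha y_1\big)^k\,\mu(dy)=0\qquad(k\ge2).\tag{4}
$$
No example was known for any $\alpha$ [CLS, Remark 4.4].
* **The simplex** [CLS, Theorem 6.3]. Suppose the entries of $Mx$ satisfy $\lambda(x)(Mx)_j^3\in\mathrm{Pol}_3$ for every $M\in\operatorname{supp}\mu$ (their *Assumption A*). Then the generator is of one of four explicit Types 0–3.

Later work treats the general theory of polynomial jump-diffusions [FL20], affine resetting at state-independent times [AKP], and diffusions on the simplex [GM]. To my knowledge, both the existence of Type 4 and the classification without Assumption A have remained open.

## 2. New results

Let $\mathcal M=\{M:(I+M)E\subset E\}$. This set is compact, and its elements have range in $V_0$.

An *axis* of $E$ is a nonzero vector $e\in V_0$ parallel to all facets but two. Given an axis, we number the facets and scale their forms so that
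$$
\ell_1(e)=1,\qquad \ell_2(e)=-1,\qquad \ell_j(e)=0\quad(j\ge3).
$$
Every vertex of $E$ then lies in $F_1\cup F_2$.

Let $q$ be a positive semidefinite quadratic form on $V$ of rank $r\ge2$. Let $H_q$ be the space of linear forms vanishing on $\ker q$. With the norm $|y|=\sup\{y(x):q(x)\le1\}$, it is a Euclidean space of dimension $r$. Put
$$
K_q=\{y\in H_q:\ -\ell_1\le y\le\ell_2\text{ on }E\}.
$$
This is a polytope with vertex $0$. It generates the pointed cone
$$
\Gamma_q=\{y\in H_q:\ y\ge0\text{ on }F_1,\ \ y\le0\text{ on }F_2\}.
$$

Call a nonzero positive measure $\mu$ on $\mathbb R^r\setminus\{0\}$ *balanced* if it has bounded support, $\int|y|^2d\mu<\infty$, and $\int h\,d\mu=0$ for every harmonic form $h$ of degree at least two.

In the next theorem, $\mu$ is nonzero, does not charge $0$, and has finite second moment. We set $\lambda=0$ where its denominator vanishes.

**Theorem 1 (classification).** *The generators on $E$ with affine jump sizes are exactly the operators (1), (3) with the following properties. The drift $b$ is affine and*
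$$
\ell_j(b(x))\ge\int\ell_j(\xi)\,\nu(x,d\xi)\qquad\text{for all }j\text{ and }x\in F_j.\tag{5}
$$
*The diffusion matrix is $a=a^c+a^s$, where $a^c$ has entries in $\mathrm{Pol}_2$, is positive semidefinite on $E$, and satisfies $\ell_j^\top a^c\ell_j=0$ on each $F_j$. The pair $(\nu,a^s)$ is of one of these types.*

* **Type 0.** *$\nu=0$ and $a^s=0$.*
* **Type 1.** *$\lambda=1$, $\mu$ is carried by $\mathcal M$, and $a^s=0$.*
* **Type 2.** *For some $j$, $\mu$ is carried by maps $Mx=\ell_j(x)h$ in $\mathcal M$. Moreover $\lambda=p/\ell_j$, where $p\neq0$ is a linear form that is nonnegative on $E$, and $a^s=0$.*
* **Type 3.** *For some linear form $\ell$ taking both signs on $E$, $\mu$ is carried by maps $Mx=\ell(x)h$ in $\mathcal M$. With $C=\int hh^\top d\mu$,*
$$\lambda=p/\ell^2,\qquad a^s=p\,C\,1_{\{\ell=0\}}.$$
*Here $p\ne0$ is a quadratic form, nonnegative on $E$, that vanishes on $F_j\cap\ker\ell$ whenever $\ell_j^\top C\ell_j>0$.*
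* **Type 4.** *For some axis $e$ and some positive semidefinite $q$ of rank $r\ge2$, we have $Mx=y(x)e$, where $\mu(dy)$ is a balanced measure on $K_q$. With $c=r^{-1}\int|y|^2d\mu$,*
$$\lambda=\ell_1\ell_2/q,\qquad a^s=c\,\ell_1\ell_2\,ee^\top 1_{\{q=0\}}.$$

For Type 4 the right side of (5) is zero. Every balanced measure on $K_q$ therefore yields a generator, for instance with $b=0$ and $a^c=0$. The second theorem describes these measures.

Let $K\subset\mathbb R^r$, $r\ge2$, be a polytope with vertex $0$, and let $\Gamma$ be the cone it generates. If $\Gamma$ has empty interior, put $\kappa=\infty$. Otherwise let $\Lambda$ and $\varphi>0$ be the first Dirichlet eigenvalue and eigenfunction of the spherical domain $\operatorname{int}\Gamma\cap S^{r-1}$. Define $\kappa>0$ by
$$
\kappa(\kappa+r-2)=\Lambda .
$$
The closure of this domain lies in an open hemisphere, so $\kappa>1$ by domain monotonicity. The domain is Lipschitz, so $\varphi$ extends continuously by zero to the sphere.

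Write $A_\varepsilon=\{\varepsilon\le|y|<2\varepsilon\}$. Let $\mathcal U(K)$ be the set of subharmonic functions $u\not\equiv0$ on $\mathbb R^r\setminus\{0\}$ that vanish off $K$ and satisfy
$$
\lim_{\varepsilon\to0}\int_{A_\varepsilon}|u|\,dy=0,\qquad \sup_{\varepsilon>0}\int_{|y|>\varepsilon}u\,dy<\infty.
$$

**Theorem 2 (balanced measures).**

(a) *The map $u\mapsto\Delta u|_{\mathbb R^r\setminus\{0\}}$ is a bijection from $\mathcal U(K)$ onto the balanced measures on $K$.*

(b) *A balanced measure on $K$ exists if and only if $\kappa<2$, that is, if and only if $\Gamma$ has nonempty interior and $\Lambda<2r$.*

(c) *Let $\kappa<2$. Every balanced measure on $K$ satisfies $\int|y|^\kappa d\mu=\infty$. For each $s\in[\kappa,2)$ and all large $T$, the function*
$$
u_s(y)=\big(|y|^{2-r-s}\varphi(y/|y|)-T\big)^+
$$
*belongs to $\mathcal U(K)$. Its measure satisfies $\int|y|^t d\mu<\infty$ if and only if $t>s$.*

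Thus the minimal Blumenthal–Getoor index $\inf\{t:\int|y|^td\mu<\infty\}$ of a balanced measure is exactly $\kappa$. On the simplex, the two theorems settle both questions from [CLS].

**Corollary 3.** *Every generator on $\Delta^d$, $d\ge2$, with affine jump sizes is either of Types 0–3 of [CLS] or, after a permutation of coordinates, of the form*
$$
\mathcal Gf(x)=\mathcal G_0f(x)+\frac{x_1x_2}{|x_1-\alpha(x_1+x_2)|^2}\int\big(f(x+\gamma)-f(x)-\gamma^\top\nabla f(x)\big)\,\mu(dy).
$$
*Here $\mathcal G_0$ is of Type 0, $\gamma=(y_2x_2-y_1x_1)(e_1-e_2)$, and $\alpha\in\mathbb C\setminus\mathbb R$. The measure $\mu$ on $[0,1]^2\setminus\{0\}$ is nonzero, square-integrable and satisfies (4). Conversely, every such operator is a generator.*

*Such a measure exists if and only if $|2\alpha-1|<1$. It automatically satisfies $\int y_1d\mu=\int y_2d\mu=\infty$. If the segment $[0,1]$ subtends the angle $\beta$ at $\alpha$, then $\int|y|^{\pi/\beta}d\mu=\infty$, and this exponent is optimal.*

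### An explicit example

The existence of Type 4 can also be checked directly. Let $\alpha=\frac12-\frac{i}{2\sqrt3}$. Let $\mu$ be the image of $dt/\cos^2t$ on $(-\pi/2,\pi/2)$ under
$$
y_1=(\cos t)^{2/3}\sin\frac{\pi+2t}3,\qquad y_2=(\cos t)^{2/3}\sin\frac{\pi-2t}3 .
$$
This measure lives on $[0,1]^2$. Its second moments are finite and both first moments are infinite. With $\tau=\tan t$,
$$
(1-\alpha)y_2-\alpha y_1=\tfrac i2(\cos t)^{2/3}e^{2it/3}=\tfrac i2(1-i\tau)^{-2/3}.
$$
For $k\ge2$, closing the contour in the upper half-plane gives $\int_{\mathbb R}(1-i\tau)^{-2k/3}d\tau=0$. This is (4). The resulting process on $[0,1]$ has intensity $x(1-x)/(x^2-x+\frac13)$.

### Sources of the methods

Evaluating moments at complex zeros of the denominator, and then regularizing to reach lower moments, is the method of [CLS] on the interval. Lemma 4 adapts their boundary conditions to polytopes.

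Theorem 2(a) is modelled on the classical duality between representing measures and their potentials [Ga, Kh]. The nonexistence proof is a Phragmén–Lindelöf argument in a cone, in the tradition of [DL]. See [AG] for the standard facts on subharmonic functions used below.

## 3. Three lemmas

**Lemma 4.** *An operator (1) satisfies the positive maximum principle if and only if (5) holds and $\ell_j^\top a\ell_j=0$ on each $F_j$.*

*Proof.* Assume the principle. Let $x\in F_j$, and scale $\ell=\ell_j$ so that $\ell\le1$ on $E$. The polynomial $f_k=(1-(1-\ell)^k)/k$ is nonnegative on $E$ and vanishes at $x$. Hence
$$
0\le\mathcal Gf_k(x)=-\tfrac{k-1}2\,\ell^\top a(x)\ell+\ell(b(x))-\int\big(\ell(\xi)-f_k(x+\xi)\big)\nu(x,d\xi).
$$
The integrand is nonnegative and tends to $\ell(\xi)$. Letting $k\to\infty$ and using Fatou's lemma gives both conditions.

Conversely, let $f$ attain its maximum over $E$ at $x$, and put $J=\{j:x\in F_j\}$. On $V_0$ we have $\nabla f(x)=-\sum_{j\in J}c_j\ell_j$ with $c_j\ge0$. The Hessian of $f$ is negative semidefinite on $V_0\cap\bigcap_{j\in J}\ker\ell_j$, and this space contains the range of $a(x)$. Therefore
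$$
\mathcal Gf(x)\le-\sum_{j\in J}c_j\Big(\ell_j(b(x))-\int\ell_j(\xi)\nu(x,d\xi)\Big)+\int\big(f(x+\xi)-f(x)\big)\nu(x,d\xi)\le0.\qquad\square
$$

**Lemma 5.** *Let $W=X+iY$ be a bounded measurable function with $Y\ge0$, $\int|W|^2d\mu<\infty$, and $\int W^kd\mu=0$ for all $k\ge3$. Then:*

(a) $\int W^2d\mu=0$.

(b) *If $Y$ and at least one of $X^+,X^-$ are integrable, then $W=0$ almost everywhere.*

*Proof.* For $\varepsilon>0$, the function $1/(z+i\varepsilon)$ is a uniform limit of polynomials on any closed upper half-disc, by Runge's theorem. Hence $\int W^3/(W+i\varepsilon)\,d\mu=0$. Since $|W|\le|W+i\varepsilon|$, dominated convergence as $\varepsilon\to0$ proves (a).

Using (a), the same approximation gives
$$
\int\frac{W^2}{W+i\varepsilon}\,d\mu=0.\tag{6}
$$
The real part of the integrand is $X\theta_\varepsilon$, where $\theta_\varepsilon=1-\varepsilon^2/|W+i\varepsilon|^2$. Thus $\int X^+\theta_\varepsilon\,d\mu=\int X^-\theta_\varepsilon\,d\mu$. We have $0\le\theta_\varepsilon\le1$, and $\theta_\varepsilon\to1$ where $W\ne0$. By Fatou's lemma, if one of $X^\pm$ is integrable then so is the other.

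Under the hypotheses of (b), $W$ is therefore integrable, and (6) gives $\int W\,d\mu=0$. Hence $Y=0$ almost everywhere. Then (a) gives $X=0$ almost everywhere. $\square$

For a measure $\mu$ on $\mathcal M$ with finite second moment and a linear form $\omega$, define the forms
$$
P_k^\omega(x)=\int\omega(Mx)^k\,\mu(dM),\qquad k\ge2.
$$

**Lemma 6.** *Suppose that a positive semidefinite quadratic form $q$ of rank at least two divides $P_k^\omega$ for all $\omega$ and all $k\ge3$. Then each facet $F_j$ satisfies one of the following:*

1. *$\ell_j\circ M=0$ for almost every $M$;*
2. *$\int\ell_j(Mx)\,d\mu=\infty$ for every $x$ in the relative interior of $F_j$.*

*Proof.* Write $\ell=\ell_j$ and $F=F_j$. For $M\in\mathcal M$, the linear form $x\mapsto\ell(Mx)$ is nonnegative on $F$.

Suppose $\ell(Mx_0)$ is integrable for some $x_0$ in the relative interior of $F$. For each $x\in F$ we can write $x_0=tx+(1-t)x'$ with $t\in(0,1]$ and $x'\in F$. Then $0\le\ell(Mx)\le\ell(Mx_0)/t$. By linearity, $\ell(Mx)$ is integrable for every $x\in\ker\ell$.

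Let $o$ maximize $\ell$ on $E$. Then $\ell(Mo)\le0$ for all $M\in\mathcal M$. Since $V=\mathbb Ro\oplus\ker\ell$, it follows that for every $w\in V$, either the positive or the negative part of $\ell(Mw)$ is integrable.

Fix $x\in F$. Since $q$ has rank at least two, there is a $w\in V$ that is $q$-orthogonal to $x$ and has $q(w)=q(x)$. Then $q(w+ix)=0$, so $P_k^\ell(w+ix)=0$ for $k\ge3$. Lemma 5(b) applies to
$$
W=\ell(Mw)+i\,\ell(Mx)
$$
and gives $\ell(Mx)=0$ almost everywhere.

Apply this to the vertices of $F$. It follows that $\ell\circ M=c(M)\ell$ almost everywhere, for a scalar $c(M)$. Hence $q$ divides $P_4^\ell=\ell^4\int c^4d\mu$. As $q$ is not a multiple of $\ell^2$, we conclude that $c=0$ almost everywhere. $\square$

## 4. Proof of Theorem 1

We first record an algebraic fact. For a boundedly supported measure on $\mathbb R^r$ with finite second moment, let $P_k(x)=\int\langle y,x\rangle^kd\mu$, where $k\ge2$. Then
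$$
|x|^2\text{ divides }P_k\iff\int h\,d\mu=0\text{ for all harmonic forms }h\text{ of degree }k.\tag{7}
$$
Indeed, for the inner product $(f,g)\mapsto f(\partial)g$ on forms of degree $k$, the harmonic forms are the orthogonal complement of the multiples of $|x|^2$. Moreover, $h(\partial)P_k=k!\int h\,d\mu$.

### Necessity

If $\nu=0$, then (2) and Lemma 4 give Type 0. Assume $\nu\neq0$.

**Step 1: reduction to $\mathcal M$.** The polynomial $R(x)=\int|\xi|^4\nu(x,d\xi)$ is nonzero, so $\lambda>0$ on a dense subset of $E$. At each point $x$ of this subset, $x+Mx\in E$ for almost every $M$. Using countably many such points, we see that $\mu$ is carried by $\mathcal M$. In particular $\int|M|^2d\mu<\infty$. We discard any mass at $M=0$.

Let
$$
N=\{x\in V:\ Mx=0\text{ for almost every }M\}.
$$
This is a proper subspace of $V$. It is the real zero set of the form $S(x)=\int|Mx|^4d\mu$. On $E\setminus N$ we have $\lambda=R/S$. On $E\cap N$ the kernel vanishes and the value of $\lambda$ is irrelevant.

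**Step 2: the case $\operatorname{codim}N=1$.** Write $N=\ker\ell$. Almost every $M$ has the form $Mx=\ell(x)h$ with $0\ne h\in V_0$. The iterates
$$
(I+M)^kx=x+\ell(x)\sum_{m=0}^{k-1}(1+\ell(h))^m\,h
$$
stay in $E$ for $x\in E$, which forces $-2\le\ell(h)<0$.

By convexity, $I+M/2$ also preserves $E$. Its powers converge to the projection onto $N$ along $h$. This projection therefore maps $E$ onto $E\cap N$. Consequently $E\cap N$ has dimension $n-1$, and any form vanishing on $E\cap N$ is divisible by $\ell$.

By (2), the function
$$
\int\ell(\xi)^3\nu(x,d\xi)=\lambda(x)\ell(x)^3\int\ell(h)^3d\mu
$$
is a cubic form, and the last integral is nonzero. So $\lambda=p_3/\ell^3$ on $E\setminus N$ for a cubic form $p_3$. Boundedness of the second moments shows that $p_3/\ell$ is bounded on $E\setminus N$. Hence $p_3$ vanishes on $E\cap N$, and
$$
\lambda=p/\ell^2\quad\text{on }E\setminus N
$$
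for a nonzero quadratic form $p$ that is nonnegative on $E$. Since $\dim(E\cap N)=n-1$, either $\ell$ takes both signs on $E$ or we may take $\ell=\ell_j$ for some $j$.

**Step 3: the denominator when $\operatorname{codim}N\ge2$.** Write $R/S=p/q$ with coprime forms $p,q$ of the same degree $m$. Since $q$ divides $S$, its real zeros lie in $N$. The set $V\setminus N$ is connected and symmetric under $x\mapsto-x$. So $m$ is even, and we may assume $q>0$ off $N$.

For $k\ge3$, (2) shows that $pP_k^\omega/q$ is a form. By coprimality,
$$
q\text{ divides }P_k^\omega\qquad\text{for all }\omega\text{ and all }k\ge3.\tag{8}
$$
Choose a vertex $x\notin N$ and a linear form $\omega$ whose minimum on $E$ is attained only at $x$. Then $\omega(Mx)>0$ whenever $M\in\mathcal M$ and $Mx\ne0$. So $P_3^\omega\neq0$, and (8) gives $m\le3$.

If $m=0$, then $\lambda$ is constant, and we normalize it to $1$. Otherwise $m=2$, and $q$ is positive semidefinite with $\ker q\subset N$. Its rank $r$ is at least two. Steps 4 and 5 treat this case.

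**Step 4: the jumps follow an axis.** Call $F_j$ *exceptional* if $\ell_j\circ M$ is not zero almost everywhere. By Lemma 6, $\int\ell_j(Mx)d\mu=\infty$ at every relative interior point $x$ of an exceptional facet. Such a point lies outside $N$. Condition (5), which holds by Lemma 4, forces $\lambda(x)=0$ and hence $p(x)=0$.

Thus $\ell_j$ divides $p$ for every exceptional facet. Since $p$ is a nonzero quadratic form, there are at most two exceptional facets.

Almost every $M$ has range in
$$
U=\{v\in V_0:\ \ell_j(v)=0\text{ for all non-exceptional }F_j\},
$$
so $U\ne0$. Since $E$ is bounded, for every nonzero $v\in V_0$ the numbers $\ell_j(v)$ take both signs. Hence there are exactly two exceptional facets, say $F_1$ and $F_2$, and $\ell_1(v)\ell_2(v)<0$ on $U\setminus\{0\}$. In particular $\ell_1$ is injective on $U$. So $U=\mathbb Re$ for an axis $e$.

Normalize $\ell_1,\ell_2$ as in Section 2. After scaling $q$, we have $p=\ell_1\ell_2$. Write $Mx=y(x)e$. The condition $M\in\mathcal M$ says that $-\ell_1\le y\le\ell_2$ on $E$. Since $\ker q\subset N$, almost every $y$ lies in $K_q$.

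**Step 5: the measure is balanced.** Put $P_k(x)=\int y(x)^kd\mu$. By (8), $q$ divides $P_k$ for $k\ge3$.

Choose $v\in F_1$ with $q(v)>0$, which is possible because $F_1$ spans a hyperplane. Let $w$ be any vector that is $q$-orthogonal to $v$ and has $q(w)=q(v)$. Since $y(v)\ge0$, Lemma 5(a) applies to $y(w)+iy(v)$. It gives
$$
P_2(w)=P_2(v),\qquad\int y(w)y(v)\,d\mu=0.
$$
As $w$ is arbitrary, $P_2=cq$ for a constant $c$. Taking the trace on $V/\ker q$ gives $c=r^{-1}\int|y|^2d\mu$. By (7), $\mu$ is balanced.

**Step 6: diffusion and drift.** In each case,
$$
\int\xi\xi^\top\nu(x,d\xi)=\Sigma(x)1_{\{x\notin N\}},
$$
where $\Sigma$ is quadratic and positive semidefinite on $E$. Explicitly:

* for constant intensity, $\Sigma=\int (Mx)(Mx)^\top d\mu$, which vanishes on $N$;
* in Step 2, $\Sigma=pC$ with $C=\int hh^\top d\mu$;
* in Step 5, $\Sigma=c\,\ell_1\ell_2ee^\top$.

Set $a^s=\Sigma1_N$ and $a^c=a-a^s$. By (2), $a^c$ has entries in $\mathrm{Pol}_2$. It equals $a$ on the dense set $E\setminus N$, so it is positive semidefinite on $E$. Lemma 4 now gives (5), and it shows that both $\ell_j^\top a^c\ell_j$ and $\ell_j^\top a^s\ell_j$ vanish on $F_j$.

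This yields Types 1 and 4, and it yields Type 3 when $\ell$ takes both signs in Step 2. If $\ell=\ell_j$ in Step 2, then $\ell_j^\top C\ell_j>0$ because $\ell(h)<0$. So $p$ vanishes on $F_j$ and is divisible by $\ell_j$. This is Type 2.

### Sufficiency

For each listed type, the jumps stay in $E$, the second moments are bounded, and the conditions of Lemma 4 hold. For Types 0–3, condition (2) follows by direct substitution.

For Type 4, (7) gives $P_k=qQ_{k-2}$, where $Q_{k-2}$ is a form of degree $k-2$ on $V/\ker q$ and $Q_0=c$. For $k\ge3$, the form $Q_{k-2}$ vanishes on $\ker q$. Hence, on all of $E$,
$$
\int\xi^{\otimes k}\nu(\cdot,d\xi)=\ell_1\ell_2Q_{k-2}\,e^{\otimes k}\quad(k\ge3),\qquad a^s+\int\xi\xi^\top\nu(\cdot,d\xi)=c\,\ell_1\ell_2ee^\top.
$$
So (2) holds. $\square$

**Remark.** A Type 4 kernel cannot be rewritten as a kernel of another type. Its second moment $\int|\xi|^2d\nu$ agrees almost everywhere with an indefinite form, which excludes Type 1. The ratio $\int|\xi|^4d\nu/\int|\xi|^2d\nu$ agrees almost everywhere with a quadratic form of rank $r\ge2$. For Types 2 and 3 that rank is one.

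## 5. Proof of Theorem 2

Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $0$ for $|y|\le1$ and to $1$ for $|y|\ge2$. Put $\chi_\varepsilon=\chi(\cdot/\varepsilon)$.

Let $u$ be subharmonic on $\mathbb R^r\setminus\{0\}$ and zero off $K$, and let $\mu=\Delta u$ there. For a form $f$ of degree at least two and $\varepsilon\le1$,
$$
\int f\chi_\varepsilon\,d\mu=\int u\,\Delta(f\chi_\varepsilon)\,dy=\int_{|y|>\varepsilon}u\,\Delta f\,dy+O\Big(\int_{A_\varepsilon}|u|\,dy\Big).\tag{9}
$$
The last step holds because $\Delta(f\chi_\varepsilon)$ and $\Delta f$ are bounded on $A_\varepsilon$, uniformly in $\varepsilon$.

### Part (a)

Let $u\in\mathcal U(K)$. Taking $f=|y|^2$ in (9) and using Fatou's lemma gives $\int|y|^2d\mu<\infty$. Taking $f$ harmonic then gives $\int f\,d\mu=0$.

The set $\mathbb R^r\setminus\{0\}$ is connected, so a harmonic function on it that vanishes off $K$ is zero. This shows both that $\mu\ne0$ and that $u\mapsto\mu$ is injective.

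Conversely, let $\mu$ be balanced on $K$. Let $\Phi$ be the radial fundamental solution, with $\Delta\Phi=\delta_0$. For $x\ne0$ define
$$
\Psi(x,y)=\Phi(x-y)-\Phi(x)+y\cdot\nabla\Phi(x),\qquad u(x)=\int\Psi(x,y)\,\mu(dy).
$$
Consider the region $|x|>\delta$. The part $|y|<\delta/2$ of the integral is harmonic there, since $\Psi=O(|y|^2)$ locally uniformly in $x$. The remaining part is the potential of a finite measure plus a harmonic function. Thus $u$ is subharmonic on $\mathbb R^r\setminus\{0\}$, with $\Delta u=\mu$.

For large $|x|$, the Taylor series of $\Psi(x,\cdot)$ is a sum of harmonic forms of degree at least two. It converges in $C^2$ on a ball containing $K$, so its tails are $o(1)|y|^2$. We may therefore integrate term by term, which gives $u(x)=0$. Since $u$ is harmonic on the connected set $\mathbb R^r\setminus K$, it vanishes there.

Next,
$$
\int_{A_1}|\Psi(x,y)|\,dx\le C\min(|y|^2,|y|).
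$$
For $|y|\le1/2$ this is Taylor's formula. For $|y|>1/2$ it follows because $\Phi$ is locally integrable and grows at most logarithmically. We also have $\Psi(\varepsilon x,\varepsilon y)=\varepsilon^{2-r}\Psi(x,y)$, including when $r=2$. Hence
$$
\int_{A_\varepsilon}|u|\,dx\le C\int\min(|y|^2,\varepsilon|y|)\,d\mu.
$$
For $1<s\le2$, the function $\varepsilon^{s-2}\min(|y|^2,\varepsilon|y|)$ is at most $|y|^s$ and tends to zero pointwise. By dominated convergence,
$$
\int|y|^sd\mu<\infty\quad\Longrightarrow\quad\int_{A_\varepsilon}|u|\,dx=o(\varepsilon^{2-s}).\tag{10}
$$
The case $s=2$, together with (9) for $f=|y|^2$, shows that $u\in\mathcal U(K)$. This proves (a).

### Nonexistence and the lower bound

Suppose first that $\Gamma$ has empty interior. Choose orthonormal coordinates with $\Gamma\subset\{y_1=0\}$. Testing against the harmonic form $|y|^2-ry_1^2$ shows that no balanced measure exists.

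Now let $\Gamma$ have nonempty interior, and put $s=\min(\kappa,2)\in(1,2]$. We claim that no balanced measure on $K$ has $\int|y|^sd\mu<\infty$. The claim proves nonexistence when $\kappa\ge2$, and the first assertion of (c) when $\kappa<2$.

Suppose there is such a measure, and let $u$ be its potential from (a). The Kelvin transform
$$
v(x)=|x|^{2-r}u(x/|x|^2)
$$
is subharmonic away from $0$. It vanishes near $0$ and off $\Gamma$, so it extends to a subharmonic function on $\mathbb R^r$. Inversion has Jacobian $|y|^{-2r}$, and so (10) gives
$$
\int_{A_R}|v|\,dx=\int_{A_{1/(2R)}}|y|^{-r-2}|u(y)|\,dy=o(R^{r+s})\qquad(R\to\infty).
$$

Choose a smooth probability density $\eta$ with compact support in $\operatorname{int}\Gamma$, and put $w=v*\eta$. Then $w$ is smooth, $\Delta w\ge0$, and $\int_{A_R}|w|\,dx=o(R^{r+s})$. Since $\Gamma$ is a convex cone,
$$
\operatorname{supp}w\subset\Gamma+\operatorname{supp}\eta\subset\operatorname{int}\Gamma .
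$$

The function $g(x)=|x|^{2-r-\kappa}\varphi(x/|x|)$ is positive and harmonic in $\operatorname{int}\Gamma$. Put $\psi_R=1-\chi_R$. Since $\psi_R$ is radial and $\varphi$ is bounded, in $\operatorname{int}\Gamma$ we have
$$
|\Delta(g\psi_R)|=|2\nabla g\cdot\nabla\psi_R+g\Delta\psi_R|\le CR^{-r-\kappa}1_{A_R}.
$$
The set $\operatorname{supp}w\cap\operatorname{supp}\psi_R$ is a compact subset of $\operatorname{int}\Gamma$. Integration by parts therefore produces no boundary terms, and
$$
0\le\int g\psi_R\,\Delta w\,dx=\int w\,\Delta(g\psi_R)\,dx=o(R^{s-\kappa})\longrightarrow0.
$$
By Fatou's lemma, $\Delta w=0$. Since $\Delta w=(\Delta v)*\eta$ and $\Delta v$ is a positive measure, $\Delta v=0$. Thus $v$ is harmonic and vanishes near $0$, so $v\equiv0$. This contradicts $u\not\equiv0$ and proves the claim.

### Existence and sharpness

Let $\kappa\le s<2$ and $g_s(y)=|y|^{2-r-s}\varphi(y/|y|)$. In $\operatorname{int}\Gamma$,
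$$
\Delta g_s=\big(s(s+r-2)-\Lambda\big)|y|^{-r-s}\varphi(y/|y|)\ge0.\tag{11}
$$
So $u_s=(g_s-T)^+$ is subharmonic there. By continuity of $\varphi$, it vanishes near every nonzero point outside $\operatorname{int}\Gamma$. Hence it is subharmonic on $\mathbb R^r\setminus\{0\}$.

The function $u_s$ is not identically zero, and it is integrable because $s<2$. Since $K$ and $\Gamma$ agree near $0$, it vanishes off $K$ for large $T$. Thus $u_s\in\mathcal U(K)$, which completes the proof of (b).

Let $\mu=\Delta u_s$. Testing against $\chi_{\varepsilon/2}(1-\chi_{2\varepsilon})$ gives
$$
\mu(A_\varepsilon)\le C\varepsilon^{-2}\int_{\varepsilon/2<|y|<4\varepsilon}u_s\,dy\le C'\varepsilon^{-s}.
$$
Summing over dyadic annuli, we get $\int|y|^td\mu<\infty$ for $t>s$.

It remains to see that $\int|y|^sd\mu=\infty$. For $s=\kappa$ this was proved above. For $s>\kappa$ it follows from (11), which gives the density of $\mu$ on the open set $\{g_s>T\}$. That set contains all sufficiently small nonzero $y$ with $\varphi(y/|y|)>\frac12\max\varphi$. This proves (c). $\square$

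## 6. The simplex and other examples

### Rank two

Let $E$ have an axis, let $\alpha\in\mathbb C\setminus\mathbb R$, and put
$$
q_\alpha=\big(\ell_1-\alpha(\ell_1+\ell_2)\big)\big(\ell_1-\bar\alpha(\ell_1+\ell_2)\big).
$$
Up to a positive factor, every positive definite form in $(\ell_1,\ell_2)$ is of this kind. Evaluating on $F_1$ and $F_2$ shows that
$$
K_{q_\alpha}=\{y_2\ell_2-y_1\ell_1:\ (y_1,y_2)\in[0,1]^2\}.
$$

Choose a complex vector $z=w+iv$ with $\ell_1(z)=\alpha$ and $\ell_2(z)=1-\alpha$. Then $q_\alpha(z)=0$, so $w$ and $v$ are $q_\alpha$-orthogonal and have the same nonzero length. Consequently
$$
y\mapsto y(z)=(1-\alpha)y_2-\alpha y_1
$$
is a similarity from $H_{q_\alpha}$ onto $\mathbb C$. The harmonic forms of degree $k$ in $\zeta\in\mathbb C$ are spanned by $\operatorname{Re}\zeta^k$ and $\operatorname{Im}\zeta^k$. So the moment conditions for a balanced measure are exactly (4).

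The cone $\Gamma_{q_\alpha}$ becomes the sector spanned by $-\alpha$ and $1-\alpha$. Its angle is the angle $\beta$ that $[0,1]$ subtends at $\alpha$. Hence $\kappa=\pi/\beta$. By Thales' theorem,
$$
\kappa<2\iff\beta>\pi/2\iff|2\alpha-1|<1.\tag{12}
$$
In particular, **a polytope carries a Type 4 generator if and only if it has an axis.**

### Proof of Corollary 3

Types 0–3 of Theorem 1 satisfy Assumption A. By [CLS, Theorem 6.3], they belong to Types 0–3 of that paper.

Consider Type 4. Up to scaling and permutation of coordinates, the only axis of $\Delta^d$ is $e_1-e_2$. The inequalities $-x_1\le y(x)\le x_2$ force $y(e_j)=0$ for $j\ge3$. So $K_q\subset\operatorname{span}(x_1,x_2)$.

By Theorem 2(b), $K_q$ has nonempty interior in $H_q$, whose dimension is at least two. Hence $H_q=\operatorname{span}(x_1,x_2)$. After absorbing a constant into $\mu$, we have $q=q_\alpha$ for some $\alpha$.

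Since $x_1x_2$ vanishes on $\ker q_\alpha$, we have $a^s=0$. The conditions on $a^c$ and $b$ are those of Type 0. This gives the stated form of $\mathcal G$, and Theorem 1 gives the converse.

The existence criterion and the optimal exponent follow from (12) and Theorem 2. Finally, Lemma 6 applied to $F_1$ and $F_2$ gives $\int y_2d\mu=\int y_1d\mu=\infty$. $\square$

### Every rank occurs on the cube

On the simplex only rank two occurs, but other polytopes admit more. Let $E=[-1,1]^n$, with homogenizing coordinate $x_0=1$ and axis $e_1$. Choose $J\subset\{0,2,\dots,n\}$ with $|J|=m\ge1$, and for $\delta>0$ put
$$
q=x_1^2+\delta^2\sum_{j\in J}x_j^2,\qquad y=-sx_1+\delta\sum_{j\in J}t_jx_j .
$$
Then $(s,t)$ are orthonormal coordinates on $H_q$, and $\Gamma_q=\{s\ge\delta\sum_j|t_j|\}$.

The circular cone $\{s\ge|t|/\sqrt m\}$ has exponent $2$, because the harmonic form $ms^2-|t|^2$ is positive inside it and vanishes on its boundary. If $\delta<1/m$, then $\Gamma_q$ strictly contains this cone, so $\kappa<2$.

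Thus Type 4 generators with intensity $(1-x_1^2)/q$ exist in every rank $r=m+1\in\{2,\dots,n+1\}$. If $0\notin J$, the intensity is singular along a subspace of codimension $r$ through the centre of the cube, and $a^s\ne0$.

### The restriction to polytopes matters

On curved state spaces, a denominator of rank two need not force the jumps onto a single direction. On the closed unit disc in $\mathbb C$, take
$$
Mx=(e^{i\theta}-1)x,\qquad \mu(d\theta)=\frac{d\theta}{1-\cos\theta}\ \text{ on }(-\pi,\pi),\qquad\lambda=|x|^{-2},
$$
with $b=-2\pi x$ and $a=2\pi I\,1_{\{x=0\}}$. For $k\ge2$,
$$
\int(e^{i\theta}-1)^kd\mu=-2\int_{-\pi}^{\pi} e^{i\theta}(e^{i\theta}-1)^{k-2}d\theta=0.
$$
The mixed moments of $Mx$ and $\overline{Mx}$ contain the factor $|x|^2$, so (2) holds. On the unit circle, $\langle x,b\rangle=\int\langle x,\xi\rangle\,\nu(x,d\xi)=-2\pi$, which gives the positive maximum principle as in Lemma 4. So this operator is a generator, and its jumps have no common direction.
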